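\documentclass[leqno,10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\co}{\colon\thinspace}
\newcommand{\TC}{\mathbf{TC}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\wgt}{\mathrm{wgt}}
\newcommand{\cat}{\mathrm{cat}}
\newcommand{\gen}{\mathfrak{genus}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\keywords{Topological complexity, Schwarz genus, category weight, Massey products}
\subjclass[2020]{Primary 55M30; Secondary 55S30.}

\title[Category weight and cup products]{Category weight, cup products\\
and topological complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Grant turns a class of category weight $k$ in an $r$-connected
space into a zero-divisor of weight $k$. We give a short proof, without fibred
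joins or spectral sequences, in degrees below $(k+1)(r+1)-1$: such a class is
just a sum of $k$-fold cup products. In the one further degree allowed by the
original statement, we show that the theorem is false for all $k\geq 2$ and
$r\geq 1$. We also give a brief proof of Grant's Massey product bound for the
Schwarz genus, in full generality.
\end{abstract}

\maketitle

\section{Introduction.}

To plan the motion of a mechanical system with configuration space $X$ is to
choose a path between each ordered pair of points of $X$. This can rarely be
done continuously. Farber [Far] measured the difficulty by the {\em topological
complexity} $\TC(X)$, the Schwarz genus [Sch] of the free path fibration
\[
\pi_X\co X^I\to X\times X,\qquad \pi_X(\gamma)=(\gamma(0),\gamma(1)).
\]
He showed that $\TC(X)$ exceeds the length of every non-zero product of
{\em zero-divisors}, the classes in $H^*(X\times X)$ which vanish on the
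diagonal. Such estimates improve when some factors can be counted more than
once. For the Lusternik--Schnirelmann category this is the purpose of
{\em category weight}, introduced by Fadell and Husseini [FH] and made homotopy
invariant by Rudyak [Rud] and Strom [Str]. Farber and Grant [FG] extended the
notion to arbitrary fibrations.

Grant's paper [Gra] rests on two theorems about weights. The first (Theorem 2.6
there) starts from a class $u$ of degree $\ell$ and category weight at least
$k$ in an $r$-connected space, where
\begin{equation}\label{range}
k(r+1)\leq \ell<(k+1)(r+1),
\end{equation}
and asserts that $u$ extends to a class $\phi(u)$ on $X\times X$ of weight at
least $k$ with respect to $\pi_X$. The only proof we know of is the original
one. It uses the description of weight by fibred joins, Milnor's estimate for
the connectivity of a join, and a comparison of transgressions in two
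Leray--Serre spectral sequences. The second (Theorem 3.1 there) bounds the genus
of a fibration from below when its base has a non-zero Massey product.

In this article we give a simpler proof of the first theorem, using only the
exact sequence of a pair, the K\"unneth formula and a count of cells. We show
that $u$ is a sum of products $a_1\cdots a_k$, and obtain $\phi(u)$ by replacing
each $a_i$ with $1\times a_i-a_i\times 1$. The argument covers the whole range
(\ref{range}) except for its top degree $\ell=(k+1)(r+1)-1$ when $k\geq2$.
{\em In that degree the theorem is false}, for every $k\geq 2$, every $r\geq1$
and every field of coefficients. So the statement cannot be proved as printed,
and we prove it for exactly those $(k,r,\ell)$ for which it is true.

The decomposition of $u$ has classical antecedents. For $k=2$ it amounts to
G.~W.~Whitehead's description of the kernel of the cohomology suspension ([Whi],
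Chapter VIII), and it may be known to experts for all $k$. The test space we use,
the homotopy pull-back of the fat wedge along the diagonal, is familiar from the
work of Gilbert [Gil]. Nendorf, Scoville and Strom ([NSS], Theorem 3.4) prove a
related result, in which extremal behaviour of the category forces non-zero cup
products. We have not seen the application to Grant's theorem, or the
counterexample, elsewhere.

Section 2 contains the new proof. In Section 3 we prove the second theorem at
full strength. There the idea remains that of Rudyak and Grant, and we claim only
a tighter argument which repairs one step. Section 4 gives the counterexample,
and a non-formal space whose topological complexity exceeds its zero-divisors
cup-length by three.

\section{Weights of cohomology classes and cup products.}

In this Section we recall the notion of weight, show that classes of high
category weight and low degree decompose (Theorem \ref{products}), and deduce
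Grant's theorem (Theorem \ref{main}). {\em Cohomology is singular, with
coefficients in a commutative ring with unit unless a field $\FF$ is specified.
A space has finite type if it is weakly equivalent to a CW-complex with finitely
many cells in each dimension.}

The {\em genus} $\gen(p)$ of a fibration $p\co E\to B$ is the least number of
open sets needed to cover $B$, if $p$ is to have a section over each. As in
[Gra], neither genus nor category is normalised. The {\em weight} $\wgt_p(u)$
of $u\in H^*(B)$ is the supremum of those $k$ for which $f^*u=0$ whenever
$f\co A\to B$ is a map with $\gen(f^*p)\leq k$. Taking $f$ to be the identity
shows that $\gen(p)>k$ if some non-zero class has weight at least $k$.

Two cases concern us. For the based path fibration of a path-connected space
$X$, the condition on $f$ says that $A$ is covered by $k$ open sets on which $f$
is null-homotopic. The resulting weight is the {\em category weight} $\wgt(u)$.
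It is positive on classes of positive degree, and does not decrease under
pull-back. For $\pi_X$, the condition on $f=(f_0,f_1)$ says that $A$ is covered
by $k$ open sets on which $f_0\simeq f_1$. In particular, for any $a\in H^*(X)$
the class
\[
\overline{a}=1\times a-a\times 1
\]
has $\wgt_{\pi_X}(\overline{a})\geq1$, because
$f^*\overline{a}=f_1^*a-f_0^*a$.

We need two standard Lemmas, whose proofs we include.

\begin{lem}[{[FG], Theorem 33}]\label{additive}
We have $\wgt_p(xy)\geq\wgt_p(x)+\wgt_p(y)$. Classes of weight at least $k$ are
closed under addition.
\end{lem}

\begin{proof}
Suppose $\wgt_p(x)\geq i$, $\wgt_p(y)\geq j$ and $\gen(f^*p)\leq i+j$. Then $A$
is a union of open sets $C$ and $D$ over which $f^*p$ has genus at most $i$ and
$j$ respectively. So $f^*x$ comes from $H^*(A,C)$ and $f^*y$ from $H^*(A,D)$,
and their product comes from $H^*(A,A)=0$. The second claim is clear.
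\end{proof}

\begin{lem}[{Serre; see [Spa], Section 9.3}]\label{cells}
Let $e\co M\to B$ be a fibration with $(r-1)$-connected fibres, $r\geq1$. Let
$(B,T)$ be a CW-pair whose cells outside $T$ have dimension at least $n$, and
put $A=e^{-1}(T)$. Then $e^*\co H^\ell(B,T;\FF)\to H^\ell(M,A;\FF)$ is an
isomorphism for $\ell<n+r$.
\end{lem}

\begin{proof}
Let $B_j$ be the union of $T$ with the $j$-skeleton, and let $M_j=e^{-1}(B_j)$.
A fibration over a disc is fibre homotopy trivial. By excision, the map
$H_i(M_j,M_{j-1})\to H_i(B_j,B_{j-1})$ is therefore a direct sum of maps
$H_{i-j}(\mathrm{fibre})\to H_{i-j}(\mathrm{point})$, one for each $j$-cell
outside $T$. Such cells have $j\geq n$, so this map is onto for all $i$ and
bijective for $i<n+r$. By the five lemma and induction on $j$, the map
$H_i(M_j,A)\to H_i(B_j,T)$ is bijective for $i<n+r$ and onto for $i=n+r$. Now
pass to the limit over $j$ and dualise.
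\end{proof}

\begin{thm}\label{products}
Let $X$ be an $r$-connected space of finite type, $r\geq1$, and let
$u\in H^\ell(X;\FF)$ have $\wgt(u)\geq k\geq 1$. If $\ell<(k+1)(r+1)-1$, then
$u$ is a sum of products $a_1\cdots a_k$ of classes of positive degree.
\end{thm}

\begin{proof}
Pulling back along a weak equivalence, we may take $X$ to be a CW-complex of
finite type with a single vertex $x_0$ and no cells of dimensions $1,\ldots,r$
([Hat], Proposition 4C.1). Let $T\subseteq X^k$ be the fat wedge, consisting of
the points with some coordinate equal to $x_0$. The cells of $X^k$ outside $T$
have dimension at least $k(r+1)$.

Replace the diagonal $\triangle\co X\to X^k$ by its mapping path fibration
$e=(e_1,\ldots,e_k)\co M\to X^k$. Thus there is a homotopy equivalence
$\rho\co M\to X$ with $e\simeq\triangle\rho$. The fibres of $e$ are
$(r-1)$-connected, since $M$ and $X^k$ are $r$-connected. Put $A=e^{-1}(T)$.

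If $N$ is a contractible open neighbourhood of $x_0$, then the $k$ open sets
$A\cap e_i^{-1}(N)$ cover $A$, and on the $i$-th of them $\rho\simeq e_i$ is
null-homotopic. As $\wgt(u)\geq k$, the class $\rho^*u$ vanishes on $A$, and so
comes from $H^\ell(M,A)$. Since $\ell<k(r+1)+r$, Lemma \ref{cells} gives
$\rho^*u=e^*w$ for a class $w\in H^\ell(X^k)$ which comes from $H^\ell(X^k,T)$.
Hence $u=\triangle^*w$. But $(X^k,T)=(X,x_0)^k$, so by the K\"unneth formula $w$
is a sum of cross products $a_1\times\cdots\times a_k$ of classes of positive
degree. Applying $\triangle^*$ turns these into cup products.
\end{proof}

\begin{thm}[{[Gra], Theorem 2.6, with corrected range}]\label{main}
Let $X$ be an $r$-connected space of finite type, $r\geq1$, and let
$u\in H^\ell(X;\FF)$ have $\wgt(u)\geq k\geq1$, where $\ell>0$. Assume that
$k=1$ or $\ell<(k+1)(r+1)-1$. Then there is a class
\begin{equation}\label{form}
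\phi(u)=1\times u+\theta(u),\qquad
\theta(u)\in\bigoplus_{i>0}H^i(X;\FF)\otimes H^{\ell-i}(X;\FF),
\end{equation}
with $\wgt_{\pi_X}(\phi(u))\geq k$. If all cup products of positive-degree
classes vanish in degree $\ell$, one may take $\phi(u)=\overline{u}$.
\end{thm}

\begin{proof}
Write $u=\sum a_1\cdots a_k$ with all factors of positive degree. For $k=1$ we
take the single term $u$, and for $k\geq2$ we use Theorem \ref{products}. Set
\[
\phi(u)=\sum\overline{a}_1\cdots\overline{a}_k .
\]
This has weight at least $k$ by Lemma \ref{additive}. Restriction to
$\{x_0\}\times X$ sends each $\overline{a}_i$ to $a_i$, and hence $\phi(u)$ to
$u$, which is what (\ref{form}) says. For the last assertion, if $k=1$ then
$\phi(u)=\overline{u}$ by construction. If $k\geq2$ then the hypothesis forces
$u=0$, and we take the empty sum.
\end{proof}

\begin{rem}
The proof in [Gra] assumes that every class of degree $\ell-1$ in the fibre
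$\ast^k\Omega X$ of the $k$-fold fibred join of $\pi_X$ is transgressive. The
reduced cohomology of this fibre begins in degree $k(r+1)-1$. So when
$\ell=(k+1)(r+1)-1$ there is room for an earlier differential, with values in
\[
H^{r+1}\bigl(X\times X;H^{k(r+1)-1}(\ast^k\Omega X)\bigr).
\]
Example \ref{counter} shows that this gap cannot be filled. Note also that our
$\phi(u)$ is a sum of $k$-fold products of zero-divisors. Used together with
Lemma \ref{additive}, Theorem \ref{main} therefore gives nothing beyond the
zero-divisors cup-length.
\end{rem}

\section{Massey products.}

In this Section we prove the Massey product bound for the genus. Let
$\alpha,\beta,\gamma\in H^*(B)$ satisfy $\alpha\beta=0=\beta\gamma$, and choose
representing singular cocycles $a,b,c$. The {\em Massey product}
$\langle\alpha,\beta,\gamma\rangle$ is the set of classes of the cocycles
\begin{equation}\label{massey}
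a\lambda-(-1)^{|a|}\mu c,\qquad\textrm{where } d\mu=ab,\quad d\lambda=bc.
\end{equation}
It does not depend on the choice of $a,b,c$, and is called {\em non-zero} if it
does not contain $0$.

\begin{thm}[{[Gra], Theorem 3.1}]\label{bound}
Let $p\co E\to B$ be a fibration. If the Massey product
$\langle\alpha,\beta,\gamma\rangle\subseteq H^*(B)$ is defined and non-zero, then
\[
\gen(p)>\wgt_p(\beta)+\min\{\wgt_p(\alpha),\wgt_p(\gamma)\}.
\]
(If the right-hand side is infinite, this means that $\gen(p)$ is infinite.)
\end{thm}

\begin{proof}
Suppose not. Dividing a cover into two groups, we find open sets with
$B=C\cup D$, $\beta|_C=0$ and $\alpha|_D=\gamma|_D=0$. By subtracting
coboundaries we may arrange that $b$ vanishes on all simplices in $C$, and that
$a$ and $c$ vanish on all simplices in $D$.

The cochains which vanish on every simplex lying in $C$ or in $D$ form a
two-sided differential ideal $J$, and $H^*(J)=0$ by the theorem of small
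simplices ([Hat], Proposition 2.21). The cocycles $ab$ and $bc$ lie in $J$, so
$\mu$ and $\lambda$ may be chosen in $J$. Then the cocycle (\ref{massey}) lies
in $J$ too, and is a coboundary. This is a contradiction.
\end{proof}

\begin{rem}
The division of the cover is taken from [Gra], which follows [Rud],
Theorem~4.4. In [Gra] the products $ab$ and $bc$ are said to be zero. Singular
cochains need not behave in this way, since a simplex may lie in neither $C$ nor
$D$. The ideal $J$ deals with this point.
\end{rem}

\section{Examples.}

We now show that the range in Theorem \ref{main} cannot be enlarged, and then
recover the phenomenon which motivated [Gra]. Coefficients are in any field
$\FF$. Fix $m\geq2$, and let
\[
Y=(S^m\vee S^m\vee S^m)\cup_{[\iota_1,[\iota_2,\iota_3]]}e^{3m-1},
\]
where $\iota_1,\iota_2,\iota_3$ are the inclusions of the spheres and brackets
denote Whitehead products. A basis of $H^*(Y)$ consists of $1$, three classes
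$\alpha_1,\alpha_2,\alpha_3$ of degree $m$, and the class $v$ dual to the top
cell. We quote two published results, the same two that are used in [Gra],
Example~4.1. By Uehara and Massey ([UM], Lemma 7), $v$ belongs up to sign to a
Massey triple product of the $\alpha_i$. By Rudyak ([Rud], Corollary 4.6), every
element of a Massey triple product of positive-degree classes has category
weight at least $2$. Hence $\wgt(v)\geq2$.

\begin{exam}\label{counter}
Let $k\geq2$ and $m=r+1$, let $s$ generate $H^m(S^m)$, and put
\[
X=Y\times(S^m)^{k-2},\qquad u=v\times s\times\cdots\times s .
\]
Then $X$ is $r$-connected, $u$ has degree $(k+1)(r+1)-1$, and $\wgt(u)\geq k$ by
Lemma \ref{additive}. So the hypotheses of [Gra], Theorem 2.6 hold. We claim that
{\em no class $\phi$ of the form {\rm(\ref{form})} has
$\wgt_{\pi_X}(\phi)\geq k$}.

The top cell of $S^m\times S^{2m-1}$ is attached by the Whitehead product of the
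two inclusions. Thus the map $S^m\vee S^{2m-1}\to Y$ with components $\iota_1$
and $[\iota_2,\iota_3]$ extends, by the characteristic map of $e^{3m-1}$, to a
map $g\co S^m\times S^{2m-1}\to Y$ for which $g^*v$ generates the top
cohomology. Let $Z=S^{2m-1}\times(S^m)^{k-2}$, with base point $z_0$, and define
$f_0,f_1\co S^m\times Z\to X$ by
\[
f_1=g\times\mathrm{id},\qquad f_0(x,z)=f_1(x,z_0).
\]
Being a product of $k-1$ spheres, $Z$ has category $k$. It is therefore covered
by $k$ open sets $V_i$ which contract in $Z$ to $z_0$, and $f_0\simeq f_1$ on
each $S^m\times V_i$. So $f=(f_0,f_1)$ satisfies $\gen(f^*\pi_X)\leq k$, and it
is enough to show that $f^*\phi\neq0$.

Write $\phi=1\times u+\sum x_j\times y_j$ with $|x_j|>0$, so that
\[
f^*\phi=f_1^*u+\sum f_0^*x_j\cdot f_1^*y_j .
\]
Let $\sigma=s\times1\in H^m(S^m\times Z)$. Since $f_0$ factors through the
projection to $S^m$, the class $f_0^*x_j$ is zero unless $|x_j|=m$, and then it
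is a multiple of $\sigma$. In that case $|y_j|=km-1$ is not divisible by $m$.
Hence $y_j$ is divisible by $v\times1$, and $f_1^*y_j$ is divisible by $\sigma$.
As $\sigma^2=0$, every term of the sum vanishes. This leaves $f^*\phi=f_1^*u$,
which generates the top cohomology of $S^m\times Z$, and the claim follows.
\end{exam}

\begin{rem}
This use of products of spheres is analogous to the role of tori in the work of
Grant and Mescher [GM] on zero-divisors of weight two. It applies equally to the
complex $S^3\vee S^3\cup e^8\cup e^8$ of [Gra], Example~4.1. Each $8$-cell there
yields a map $g$ from $S^3\times S^5$, so $\overline{u}$ has weight exactly $1$
for every non-zero class $u$ of degree $8$. Examples 4.1 and 4.6 of [Gra] both
use the excluded degree. Their lower bounds for $\TC$ are thus not established
by the arguments given there, and we do not decide whether they hold. The
Borromean rings example ([Gra], Example~4.3) relies on Theorem \ref{bound}
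instead, and is unaffected.
\end{rem}

\begin{exam}
The space $X=Y\vee Y$ is simply-connected, and is non-formal because of the
Massey product containing $\pm v$. We show that $\TC(X)=5$, although the
zero-divisors cup-length is $2$.

Products of positive-degree classes in $H^*(X)$ vanish for degree reasons. So
any product of three zero-divisors is zero, while
$\overline{\alpha}_1\overline{\alpha}_2\neq0$. Dranishnikov ([Dra], Theorem 3.6)
proved that $\TC(K\vee L)\geq\cat(K\times L)$ for connected finite complexes $K$
and $L$; see [GLO] for generalisations and similar applications. By Lemma
\ref{additive} the non-zero class $v\times v$ has category weight at least $4$,
and so $\TC(X)\geq\cat(Y\times Y)\geq5$. On the other hand $X$ is the mapping
cone of a map between wedges of spheres, so $\cat(X)\leq3$. The inequality
$\TC(X)\leq2\cdot\cat(X)-1$ ([Far], Theorem 5) now gives $\TC(X)=5$.
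\end{exam}

\end{document}
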